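\documentclass[aps,prl,twocolumn,showpacs]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Exact Power Laws in the Coarse-Grained State Space of Large Boolean Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have suggested that the coarse-grained state network of a large scale-free Boolean network has power-law distributions of strength, degree and weight. We prove such laws and calculate their exponents exactly, for the lattice-embedded model of those simulations sampled from random initial states, and for randomly wired chaotic networks. With random wiring the exponents depend only on the fixed point $q$ of the Derrida map and on the logarithm of the sample size divided by the number of boxes. At the edge of chaos all of them tend to $1$, with corrections of order $(1-q)^{1/3}$ whose amplitudes for weight and strength have the universal ratio $2^{2/3}$. The power laws do not require scale-free wiring, and the collapse of the state network under a bias does not signal a transition to order.
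\end{abstract}

\pacs{89.75.Hc, 89.75.Da, 05.65.+b, 02.50.-r}
\maketitle

Boolean networks are among the simplest models of many interacting units, and they have long served as caricatures of genetic and neural circuits \cite{Kauffman}. The boundary between their ordered and chaotic regimes is well understood, both for homogeneous \cite{DP,Sesh} and for scale-free (SF) wiring \cite{Aldana,Lee}. Much less is known about the state space in the chaotic regime, which can be enumerated only for small systems \cite{Shreim}. Wang, Yan, Ren and Wang \cite{Wang} got around this obstacle by replacing boxes of units with their majority states. Their simulations of a SF network gave a state network with five power-law distributions, which they read as a universal sign of self-organization near the edge of chaos. To our knowledge these laws have not been derived, nor their exponents calculated.

A network has $N$ units with states $x_i(t)=\pm1$. All units are updated in parallel, each by a Boolean function $F_i$ of its inputs. The wiring and the functions are drawn once and then kept fixed, so the dynamics is deterministic. A run is a trajectory started from a uniformly random state.

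In this Letter we derive all five laws and their exponents. We show that coarse graining turns the boxes into independent coins with quenched random biases, in a sense strong enough to control exponentially rare states. The rest is an occupancy problem. The limit law that emerges goes back to Karlin and Rouault \cite{Karlin}. Khmaladze \cite{Khm} obtained it for independent words of $M$ independent bits and sample sizes proportional to $2^M$. Bertoin, and later Iksanov and Mallein, treated multiplicative cascades by exponential tilting and a local limit theorem \cite{Bertoin}, and we borrow this method. Xie and Zhou \cite{Xie} found degree exponent two for networks of successive independent draws from a fixed law. These works start from independent samples, whereas here the independence has to be extracted from a deterministic network.

We consider two kinds of network. The first is that of Ref.~\cite{Wang}. Units on a periodic square lattice receive random degree quotas and, in random order, link to the closest available units \cite{Lattice}. We impose an arbitrary fixed cutoff on quotas and link lengths. Links are bidirectional, and
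\[
x_i(t+1)=F_i\Big(x_i(t),\ {\rm sgn}\sum_{j\sim i}x_j(t)\Big),
\]
where the $F_i$ are independent and uniform among the $64$ maps from $\{\pm1\}\times\{-1,0,1\}$ to $\{\pm1\}$.

The second kind is randomly wired. Each unit independently draws an in-degree $k$ from a law $\mathcal P(k)$, a function $F$ of $k$ variables, and $k$ independent uniform inputs. We assume sign symmetry: negating any argument of $F$, or its value, preserves its law. Kauffman's uniform truth tables and threshold rules with random signs are examples. In terms of the Fourier coefficients of $F$, the Derrida map is
\begin{equation}
f(y)=\E\sum_{J\subseteq\{1,\dots,k\}}\hat F(J)^2\,y^{|J|}.
\end{equation}
For uniform tables $f(y)=\sum_k\mathcal P(k)[(1+y)/2]^k$. We assume $f(0)>0$ and the chaos condition $f'(1)>1$. By convexity $f$ then has a unique fixed point $q\in(0,1)$, with $f'(q)<1$, and its iterates obey $0\le q-f^t(0)\le f'(q)^t$.

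To coarse grain, we divide the units into $M$ fixed boxes of $n=N/M$ units, which on the lattice are squares. A box has state $+1$ if its sum is positive and $-1$ otherwise. In each of $R$ independent runs of one network we discard $t_0$ steps and record $L$ transitions, for a total of $T=RL$. The weight of a link $a\to a'$ is the number of transitions from the coarse state $a$ to $a'$. The out-strength of $a$ is the number of transitions leaving it, and its out-degree is the number of their distinct ends. In-strength and in-degree are defined likewise. The weight distribution refers to links with $a\ne a'$.

We let $N,M\to\infty$ with $M=N^{o(1)}$ and
\begin{equation}
M^{-1}\ln T\to\tau\in(0,\infty),
\end{equation}
in any of three settings.

(A) The lattice model, with any fixed $t_0\ge1$ and $L=1$.

(B) Random wiring with any $\mathcal P$ of finite mean, which includes SF laws of every exponent above $2$. We require $t_0/\ln M\to\infty$ and $t_0+L\le c_0\ln N$, where $c_0>0$ depends on the mean degree. Any $R\ge1$ is allowed. This covers a single run when $N\to\infty$ is taken first, and also $T\gg N$ when runs are pooled.

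(C) Random wiring with uniform tables and infinite mean degree. With probability $\vartheta>0$ the degree is drawn from a law proportional to $k^{-\gamma}$ on $k\ge k_{\min}$, where $1<\gamma<2$. Otherwise it is drawn from any law of mean at most $1$. The constant $k_{\min}$ exceeds a threshold depending on $\gamma$ and $\vartheta$. There is a single run, with $t_0=\lceil\ln N\rceil$ and $T=\lfloor N^\alpha\rfloor$ for arbitrary $\alpha>0$.

To each of the five distributions belongs a random probability vector $p$. In B and C, let $Z$ be standard normal with distribution function $\Phi$. For strengths and degrees,
\begin{equation}
p(\pm)=\Phi(\pm\kappa Z),\qquad \kappa=\sqrt{q/(1-q)},
\end{equation}
and for weights we use the four products $p(x)p(y)$.

In A, let $Y$ be $n^{-1/2}$ times the sum of $(x_i(t_0),x_i(t_0+1))$ over a box. Let $\Sigma_0$ be the limiting covariance of $\E[Y|{\rm network}]$ and $\Sigma$ the limit of $\E\,{\rm Cov}(Y|{\rm network})$. Draw a centered Gaussian vector $h$ of covariance $\Sigma_0$. For weights, $p$ lists the four quadrant probabilities of the Gaussian with mean $h$ and covariance $\Sigma$. Its first marginal is used for the out-quantities and its second for the in-quantities.

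In every case put
\begin{equation}
\psi(\beta)=\E\ln\sum_xp(x)^\beta .
\end{equation}
This function is strictly convex. On $(0,\infty)$, $-\psi'$ decreases from $\tau_+=-\psi'(0)$ to $\tau_-=-\E\ln\max_xp(x)$. For $\tau\in(\tau_-,\tau_+)$ let $\beta(\tau)$ solve $-\psi'(\beta)=\tau$. Let $\cN_j$ be the number of nodes, or links, for which the chosen quantity equals $j$, and $\cN_{>s}$ the number for which it exceeds $s$.

\emph{Theorem.} In each of the settings A, B and C the following limits hold in probability. If $\tau\in(\tau_-,\tau_+)$ and $\beta=\beta(\tau)$, then for fixed integers $j,l>\beta$
\begin{equation}
\frac{\cN_j}{\cN_l}\to\frac{\Gamma(j-\beta)/j!}{\Gamma(l-\beta)/l!}.
\label{law}
\end{equation}
This is a power law $j^{-1-\beta}$ at large $j$. If $\beta<1$, the normalized distribution on $j\ge1$ tends to $\beta\Gamma(j-\beta)/[\Gamma(1-\beta)j!]$. Further, for any $\tau$, let $s\to\infty$ with $M^{-1}\ln s\to\sigma$ and $\tau-\sigma\in(\tau_-,\tau_+)$. Then for every $y>0$
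\begin{equation}
\cN_{>ys}/\cN_{>s}\to y^{-\beta(\tau-\sigma)}
\label{tail}
\end{equation}
for strengths and weights, and also for degrees if $\sigma=0$.

With random wiring, $\psi$ for the weights is twice $\psi$ for the strengths. In terms of the strength function $\beta$, the exponents of strength, degree and weight are therefore
\begin{equation}
\gamma_s=\gamma_k=1+\beta(\tau),\qquad \gamma_w=1+\beta(\tau/2).
\end{equation}
They vary with the sample size and the coarse-graining level, and they depend on the network only through $q$. Universality is recovered at the edge of chaos, where $q\to1$ \cite{Lee}. In this limit, for every fixed $\tau$,
\begin{equation}
\gamma_s-1\sim\Big(\frac{C_0}{\tau}\Big)^{2/3}(1-q)^{1/3},\quad
\frac{\gamma_w-1}{\gamma_s-1}\to2^{2/3},
\label{edge}
\end{equation}
with $C_0=\frac12(1-2^{-1/2})\zeta(3/2)$.

To obtain Eq.~(\ref{edge}), put $\ell(z)=\ln[\Phi(z)/\Phi(-z)]$, so that
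\[
-\psi'(\beta)=\tau_-+\E\frac{\ell(\kappa|Z|)}{1+e^{\beta\ell(\kappa|Z|)}}.
\]
As $\kappa\to\infty$, $\tau_-\to0$ by bounded convergence. In the second term set $\beta=\omega\kappa^{-2/3}$ and $Z=y/(\kappa\sqrt\beta)$. We have $\ell(z)\ge z^2/2$ for $z\ge0$ and $\ell(z)\sim z^2/2$ at infinity. Dominated convergence gives
\[
-\psi'(\omega\kappa^{-2/3})\to\frac{\omega^{-3/2}}{\sqrt{2\pi}}\int_{-\infty}^{\infty}\frac{(y^2/2)\,dy}{1+e^{y^2/2}}=\frac{C_0}{\omega^{3/2}}.
\]
Since $\psi'$ is monotone, $\kappa^{2/3}\beta(\tau)\to(C_0/\tau)^{2/3}$, which is Eq.~(\ref{edge}).

We now prove the theorem. Throughout, $c$ and $C$ are positive constants, and ``negligible'' means smaller than every power of $1/M$. We shall find, after a suitable conditioning, strictly positive probability vectors $p_1,\dots,p_M$ on $\{\pm1\}^2$ with two properties.

(H1) For fixed $r$, every event involving at most $r$ transitions has, uniformly, $1+o(1)$ times its probability in a reference sample. Each reference transition has the law $\mu(a,a')=\prod_bp_b(a_b,a'_b)$. In A the reference transitions are independent. In B and C the recorded reference states are independent and identically distributed.

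(H2) The empirical law of the vectors $\ln p_b$ converges, weakly and with fourth moments, to the law of $\ln p$, where $p$ is the vector for weights. The law of each marginal of $p$ has no atoms.

Both will be shown to hold in probability. Passing to subsequences, we may treat the $p_b$ as deterministic while deducing the theorem from them.

Call a starting state, an end state or a link an item, according to the distribution considered. Let $p_b$ and $\mu$ denote the corresponding marginals. An item $e$ has a count $c_e$ and an intensity $\lambda_e=T\mu(e)$. Put $\Xi(\beta)=\sum_e\mu(e)^\beta$. By (H2), $M^{-1}\ln\Xi$ and its first two derivatives converge locally uniformly to those of $\psi$. Hence the solution $\beta_M$ of $-(\ln\Xi)'=\ln T$ tends to $\beta$, and $v=(\ln\Xi)''(\beta_M)\sim M\psi''(\beta)$. Define
\[
D=T^{\beta_M}\Xi(\beta_M)/\sqrt{2\pi v}.
\]
Then $D\to\infty$, because its exponential rate $\psi-\beta\psi'$ is the mean entropy of the probability vector proportional to $p^\beta$. We claim that
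\begin{equation}
\frac1D\sum_eg(\lambda_e)\to\int_0^\infty g(\lambda)\,\lambda^{-1-\beta}d\lambda
\label{llt}
\end{equation}
for every bounded, piecewise continuous $g$ that is $O(\lambda^r)$ at zero for some $r>\beta$.

Draw $e$ from the tilted law $\mu^{\beta_M}/\Xi(\beta_M)=\prod_b\tilde p_b$. Then $W=\ln\lambda_e$ is a sum of independent terms, with mean zero and variance $v$. The left side of Eq.~(\ref{llt}) equals $\sqrt{2\pi v}\,\E[e^{-\beta_MW}g(e^W)]$. The characteristic function of $W$ satisfies $|\varphi(\theta)|^2=\prod_b[1-\chi_b(\theta)]$, where
\[
\chi_b(\theta)=\sum_{x,y}\tilde p_b(x)\tilde p_b(y)\Big[1-\cos\Big(\theta\ln\frac{p_b(x)}{p_b(y)}\Big)\Big].
\]
The average of $\chi_b(\theta)/\theta^2$ over $b$ converges uniformly on bounded intervals, since the moment bound in (H2) gives equicontinuity. Its limit is $\psi''(\beta)>0$ at $\theta=0$. A zero elsewhere would confine $p$ to a countable set, contrary to (H2). Thus $|\varphi(\theta)|\le e^{-cM\theta^2}$ on each bounded interval. Also $\varphi(\theta/\sqrt v)\to e^{-\theta^2/2}$ by Lyapunov's theorem.

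Fourier inversion now gives $\sqrt{2\pi v}\,\E G(W)\to\int G$ for continuous integrable $G$ with compactly supported Fourier transform. As in the classical local limit theorem \cite{Breiman}, take $G(u)=G_0(u)e^{i\theta u}$ with
\[
G_0(u)=\frac{\sin^2u}{u^2}+\frac{\sin^2(u-1)}{(u-1)^2}\ge\frac c{1+u^2}.
\]
By L\'evy's theorem, $\sqrt{2\pi v}\,G_0(u)\Pr(W\in du)$ converges weakly to $G_0(u)du$. The functions $e^{-\beta_Mu}g(e^u)/G_0(u)$ converge uniformly to a bounded, piecewise continuous limit. This proves Eq.~(\ref{llt}). Links with $a=a'$ have exponentially small total tilted probability by (H2), so the equation remains true without them, and we drop them from the items.

Next we pass from intensities to counts. By (H1), the factorial moments satisfy
\begin{equation}
\E\,c_e(c_e-1)\cdots(c_e-r+1)=[1+o(1)]\,\lambda_e^r
\label{mom}
\end{equation}
uniformly in $e$. For links we have used that consecutive transitions cannot show the same item, and that only $O(T^{r-1})$ tuples contain consecutive transitions.

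Fix $\Lambda$ and an integer $r>\beta$. The sum $B_r=\sum_{\lambda_e\le\Lambda}\binom{c_e}{r}$ counts the sets of $r$ transitions that show one and the same item of intensity at most $\Lambda$. In $\E B_r^2$, pairs of sets sharing no recorded state are independent in the reference sample, and contribute at most $[1+o(1)](\E B_r)^2$. If $d_t$ of the counted sets contain transition $t$, the other pairs number at most
\[
3\sum_td_t^2=3\sum_{\lambda_e\le\Lambda}c_e\binom{c_e-1}{r-1}^2 .
\]
This is a fixed linear combination of $B_r,\dots,B_{2r-1}$, so its mean is $O(D)$. Equations (\ref{llt}) and (\ref{mom}) and Chebyshev's inequality give
\[
\frac{B_r}{D}\to\int_0^\Lambda\frac{\lambda^{r}}{r!}\,\lambda^{-1-\beta}d\lambda .
\]

The indicator of $c_e=j$ lies between consecutive partial sums of $\sum_{r\ge j}(-1)^{r-j}\binom rj\binom{c_e}r$. Hence the items with $\lambda_e\le\Lambda$ contribute $\int_0^\Lambda e^{-\lambda}\lambda^{j-1-\beta}d\lambda/j!$ to the limit of $\cN_j/D$. The other items number only $[\Lambda^{-\beta}/\beta+o(1)]D$. Letting $\Lambda\to\infty$ yields $\cN_j/D\to\Gamma(j-\beta)/j!$. For $\beta<1$, the same argument for the indicator of $c_e\ge1$ yields $\cN_{>0}/D\to\Gamma(1-\beta)/\beta$. This proves Eq.~(\ref{law}) and its normalized form for strengths and weights.

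For out-degrees, let $\epsilon$ be the largest conditional probability of $a'$ given $a$ under the transition law. It is exponentially small in $M$ by (H2). Consider ordered $r$-tuples of distinct transitions that leave $a$, the first two having the same end. Separating the tuples that contain consecutive transitions, we find that their mean number is at most
\begin{equation}
C\lambda_a^r\,(\epsilon+1/T).
\label{coll}
\end{equation}
If the strength and degree of $a$ differ and one of them equals $j$, there is such a tuple with $r=\max(j,2)$. Summing Eq.~(\ref{coll}) over $\lambda_a\le\Lambda$ gives $o(D)$. The degrees thus have the same limit law as the strengths. In-degrees are treated by exchanging starts and ends.

For Eq.~(\ref{tail}), apply Eq.~(\ref{llt}) with $T/s$ in place of $T$, and write $D'$ and $\beta'=\beta(\tau-\sigma)$ for the new constants. About $D'y^{-\beta'}/\beta'$ items have $\lambda_e>ys$, and we must show that $\lambda_e$ may be replaced by $c_e$. Fix a small $\eta$ and an integer $r>\beta'$. Equation (\ref{mom}) gives $\Pr(c_e>ys)\le C(\lambda_e/s)^r$, so items with $\lambda_e<\eta s$ contribute $O(\eta^{r-\beta'}D')$ on average. Items with $\lambda_e>s/\eta$ or $|\lambda_e/s-y|\le\eta$ number $O((\eta^{\beta'}+\eta)D')$.

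For the remaining $O(D')$ items, $c_e/\lambda_e\to1$ in probability, uniformly, by Eq.~(\ref{mom}) with $r=1,2$. If $\sigma=0$ the same holds for their degrees, since Eq.~(\ref{coll}) with $r=2$ bounds the mean excess of strength over degree by $o(\lambda_e)$. Letting $\eta\to0$ proves Eq.~(\ref{tail}).

It remains to show that the dynamics produces (H1) and (H2). We use the following consequence of a theorem of Rinott and Rotar \cite{RR}. Suppose that at most $n$ uniformly bounded, centered random vectors of fixed dimension have a dependency graph of bounded degree, and that the covariance of their sum divided by $\sqrt n$ is uniformly positive definite. Then, on convex sets, the law of this normalized sum differs by $O(n^{-1/2}\ln n)$ from the centered Gaussian of the same covariance.

We begin with setting A. Generate the linking order from independent uniform marks. The links at a site can depend on distant marks only through a chain of nearby sites with decreasing marks, and a chain of length $l$ exists with probability at most $C^l/l!$. The box average of a bounded local function of the graph therefore has variance $O(1/n)$. As $M/n\to0$, these averages converge in all boxes simultaneously to their infinite-lattice means. In particular the limits $\Sigma_0$ and $\Sigma$ exist. We condition on the graph.

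The states of a unit up to time $t_0+1$ depend on functions and initial states within a fixed distance. Remove from each box a rim of that width, containing $O(\sqrt n)$ units, and let $Y_b$ be the normalized sum over the rest. Let $h_b$ and $\Sigma_b$ be its mean and covariance given the network. The pairs $(h_b,\Sigma_b)$ are independent, and $\E h_b=0$ by the symmetry that reverses all states.

These quantities are sums with finite range of dependence. Splitting them into a bounded number of sums of independent terms, we may apply Hoeffding's inequality. It shows that the $h_b$ are uniformly sub-Gaussian. It also shows that $\max_b\|\Sigma_b-\Sigma\|\to0$ and $\max_b|h_b|\le C\sqrt{\ln M}$ with probability tending to one. By the quoted theorem, applied on the range of $\Sigma_0$, the $h_b$ converge in law to $h$, uniformly in $b$.

To rule out degeneracy, fix a set of mutually nonadjacent units of positive density. Call one of them shielded if all its neighbors have constant functions, which has probability bounded below. A shielded unit influences no other unit. If its function copies its own state, it adds an independent term $\pm(1,1)$ to $\sqrt n\,Y_b$. If its function negates its own state, it adds $\pm(1,-1)$. Hence $\Sigma$ is positive definite.

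Given all other functions, the shielded units also contribute independently to each coordinate of $\sqrt n\,h_b$. Each contribution takes both values $\pm1$ with probability at least $1/64$. Hence the diagonal of $\Sigma_0$ is positive, and the marginals of $p$ have no atoms. Let $p_b$ list the quadrant probabilities of the Gaussian with mean $h_b$ and covariance $\Sigma_b$. Since $|\ln p_b|\le C(1+|h_b|^2)$, the law of large numbers gives (H2). Moreover $p_b\ge M^{-C}$ for all $b$.

A rim sum exceeds $n^{1/3}$ in modulus with probability at most $Ce^{-cn^{1/6}}$. By Markov's inequality, for all but a vanishing fraction of networks, the chance that this occurs anywhere in a given transition is below $e^{-n^{1/7}}$. Otherwise the rim can alter a box state only if a coordinate of $Y_b$ is within $n^{-1/6}$ of zero. Given the network the $Y_b$ are independent, so the probability of $a\to a'$ lies between the two values of
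\[
\prod_b\big[p_b(a_b,a'_b)\pm Cn^{-1/6}\big]\pm e^{-n^{1/7}}.
\]
Both are $[1+o(1)]\mu(a,a')$, because $p_b\ge M^{-C}$ and $M=n^{o(1)}$. The runs are independent given the network, so (H1) follows.

For B and C, label the recorded microscopic states $x^u$. We first show that it suffices to have, with probability tending to one,
\begin{equation}
\Big|\frac1n\sum_{i\in b}x_i^ux_i^{u'}-q\Big|\le\delta\quad\text{for all $b$ and $u\ne u'$},
\label{ov}
\end{equation}
with $\delta$ negligible. This step holds for any wiring chosen independently of the functions, and for any length of run.

Choose independent uniform signs $\varepsilon_i$. The substitution $x_i\to\varepsilon_ix_i$ turns trajectories into trajectories of a network with correspondingly negated functions. By sign symmetry it preserves the law of the whole record. We may therefore fix states obeying Eq.~(\ref{ov}) and study
\[
Y_b^u=n^{-1/2}\sum_{i\in b}\varepsilon_ix_i^u .
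\]
Different boxes are now exactly independent.

Let $\sqrt q\,Z_b$ be the average of $Y_b^u$ over all $u$, and put $\Delta=(\delta+1/T+n^{-1/3})^{1/2}$, which is negligible. For distinct $u_1,\dots,u_r$, compare $(Z_b,Y_b^{u_1},\dots,Y_b^{u_r})$ with the Gaussian vector whose entries are $Z$ and $\sqrt q\,Z+\sqrt{1-q}\,\xi_l$, where $Z,\xi_1,\dots,\xi_r$ are independent standard normals. The covariances differ by $O(\Delta^2)$, and the second is nonsingular. Probabilities of convex sets thus agree to $O(\Delta^2)$.

Condition on the rounded values $z_b=\Delta\lfloor Z_b/\Delta\rfloor$. With probability tending to one all $|z_b|\le2\sqrt{\ln M}$, and each such value has probability at least $c\Delta M^{-2}$. Given $z_b$, the probability that box $b$ shows the states $y_1,\dots,y_r$ at $u_1,\dots,u_r$ is consequently
\[
\prod_{l=1}^r\Phi(y_l\kappa z_b)+O(M^2\Delta).
\]
Every factor is at least $M^{-C}$, so the relative error is negligible. Multiplying over the boxes gives (H1) with $p_b(x,y)=\Phi(x\kappa z_b)\Phi(y\kappa z_b)$. The $z_b$ are independent, uniformly sub-Gaussian and asymptotically standard normal, and $|\ln p_b|\le C(1+z_b^2)$. This gives (H2).

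We now establish Eq.~(\ref{ov}) from the Derrida map. In setting B we use a quantitative form of the tree argument of Refs.~\cite{DW}. The cone $C_i$ consists of the units reached from $i$ by following inputs for at most $t_0+L$ steps. Call $i$ regular if no unit is reached twice and $|C_i|\le N^{1/10}$. Choose $c_0$ so that the Galton--Watson tree with offspring law $\mathcal P$ has mean size at most $N^{1/20}$ to this depth.

While $O(N^{1/10})$ inputs are revealed, a repetition has probability $O(N^{-4/5})$. So the cones of two units are regular, and can be coupled to two independent trees, except with probability $O(N^{-1/20})$. Two facts follow, in which irregular units contribute zero.

(F1) The box average of a bounded function of the tree and its Boolean functions is within $O(N^{-1/50})$ of its tree expectation, except with probability $O(N^{-1/100})$. This is Chebyshev's inequality. Applied to a constant, it shows that the fraction of irregular units is negligible.

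(F2) Let each regular unit contribute a term in $[-1,1]$ depending on independent bits, at most two for each unit of its cone. For all but a vanishing fraction of networks, every such box average deviates from its conditional mean by more than $N^{-1/8}$ with probability at most $2e^{-N^{1/4}/4}$. Indeed, $n^{-2}\sum_{i,i'}|C_i\cap C_{i'}|$, summed over the regular units of a box, has mean $O(N^{-7/10})$. It is therefore at most $N^{-1/2}$ in all boxes, with probability tending to one. The squared maximal effects of single bits then sum to at most $8N^{-1/2}$, and the bounded differences inequality \cite{McD} applies.

Consider two different observations, at times $t$ and $t'$, in the same run or in different runs. On the tree the inputs of the root have independent histories, and sign symmetry gives $\E\hat F(J)\hat F(J')=0$ for $J\ne J'$ at each degree. The mean product of the two root states therefore obeys $Q(t,t')=f(Q(t-1,t'-1))$. It vanishes when one time is zero, because that initial bit is independent of the other observation. Hence $Q=f^{\min(t,t')}(0)$, which differs negligibly from $q$ since $t_0/\ln M\to\infty$.

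There are only $N^{o(1)}$ different conditional means of box overlaps, so (F1) controls them all. There are $\exp(N^{o(1)})$ pairs of observations, so (F2) controls all the fluctuations. This proves Eq.~(\ref{ov}) in setting B.

In setting C the run is far too long for this argument, and the hubs replace the initial state as the source of randomness. Call a unit a hub if its degree is at least $k_0=\lceil(\ln N)^{3/(2-\gamma)}\rceil$. The degree $k$ satisfies
\begin{equation}
\Pr(k\ge x)\ge\frac\vartheta4\Big(\frac{k_{\min}}x\Big)^{\gamma-1},\qquad x\ge k_{\min}.
\label{par}
\end{equation}
The first $k_0$ inputs of a hub thus include at least $c\ln^3N$ hubs on average. By Chernoff's bound, every hub has at least $\ln^2N$ distinct hubs as inputs, with probability tending to one.

Let the hubs output fresh fair coins at every step. The chance that some hub ever sees the same input word twice is then at most $N(t_0+T)^22^{-\ln^2N}\to0$. Until this happens, the true dynamics reads only new entries of the hubs' tables. The two processes can therefore be coupled to agree throughout the run, and we work with the coins.

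Put $d=\lfloor\sqrt{\ln N}\rfloor$ and use cones of depth $2d$ that stop at hubs. They have $N^{o(1)}$ units, so (F1) and (F2) still hold. Let $\bar F$ be the multilinear extension of $F$, and define nested intervals at each vertex of the tree. We set $I_0=[-1,1]$. For $l\ge1$ we set $I_l=\{0\}$ at a hub, and otherwise let $I_l$ be the image under $\bar F$ of the intervals $I_{l-1}$ of the inputs. For a regular unit and $l\le2d$, the mean of $x_i(t)$ given the history up to time $t-l$ lies in $I_l$. We show that these intervals shrink exponentially.

Call a vertex soft at level $l$ if $I_l\subseteq[-\frac12,\frac12]$, and let $u_l$ be the probability of this. Suppose that $g$ of the $k$ inputs of a vertex are soft. At each corner of $[-\frac12,\frac12]^g\times[-1,1]^{k-g}$, $\bar F$ is a sum of independent signs whose squared coefficients add up to $(5/8)^g$. The sub-Gaussian maximal inequality bounds the mean maximum of $|\bar F|$ over the $2^k$ corners by $2\sqrt k\,(4/5)^g$. Averaging over $g$ gives
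\begin{equation}
\E\max|\bar F|\le2\sqrt k\,(1-u_l/5)^k.
\label{max}
\end{equation}

Choose $\nu>1$ with $\nu(\gamma-1)<1$. For $k\ge\max(k_{\min},u_l^{-\nu})$ we have $u_lk\ge k^{1-1/\nu}$. If $k_{\min}$ is large, the bound (\ref{max}) is then below $1/4$, and the vertex is soft with probability at least $1/2$. Taking also $k_{\min}^{\gamma-1}\ge8/\vartheta$, we get from Eq.~(\ref{par})
\[
u_{l+1}\ge\min\big(\vartheta/8,\ u_l^{\nu(\gamma-1)}\big).
\]
Since $u_1\ge ck_0^{1-\gamma}$, it follows that $u_l\ge\vartheta/8$ for all $l\ge d/2$.

The length of $I_{l+1}$ is at most the sum over inputs $j$ of $\max|\partial_j\bar F|$ times the length of the $j$th interval. These two factors are independent. The first is at most $1$. Its mean is also at most $2\sqrt k(1-u_l/5)^{k-1}$, because $\partial_j\bar F$ is half the difference of two extensions of uniform tables in $k-1$ variables. For $l\ge d/2$ and large $k_{\min}$, each level thus multiplies the mean length by at most
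\[
1-\vartheta+\vartheta\sup_{k\ge k_{\min}}2k^{3/2}\Big(1-\frac\vartheta{40}\Big)^{k-1}\le1-\frac\vartheta2 .
\]
As $M=O(\ln N)$, the mean length of $I_d$ is negligible.

Let $m_i\in I_d$ be the value obtained by placing zeros at depth $d$. Its mean square on the tree is the $d$th iterate, from zero, of $f$ with the terms $k\ge k_0$ removed. On $[0,q]$ the removal changes $f$ by at most $[(1+q)/2]^{k_0}$, and $f$ is a contraction there. By (F1), all box averages of $m_i^2$ are therefore negligibly close to $q$, and all box averages of the length of $I_d$ are negligible.

Now take recorded times $t<t'$. If $t'-t\le d$, condition on the history up to $t-d$. For regular $i$, the states $x_i(t)$ and $x_i(t')$ depend on disjoint sets of coins, and both have their means in $I_d$. So (F2) replaces the box average of their product by that of $m_i^2$. If $t'-t>d$, condition up to $t'-d$ and use (F2) to replace $x_i(t')$ by $m_i$. Then condition up to $t-d$ and do the same for $x_i(t)$. A union bound over the pairs and boxes gives Eq.~(\ref{ov}) and completes the proof of the theorem.

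The proof also shows where the heavy tails come from. In B and C the recorded microscopic states are all distinct by Eq.~(\ref{ov}), so before coarse graining they form simple paths. The tails arise because the frozen part of the dynamics gives each box a quenched bias as large as its fluctuations. SF wiring is not needed. Setting A includes the plain square lattice, and setting B includes Kauffman's three-input network, for which $q=\sqrt5-2$.

We finally consider biased functions, whose table entries equal $-1$ with probability $P$. In Ref.~\cite{Wang} the sharp fall in the number of coarse states away from $P=1/2$ was taken as a transition to order. In setting B, however, the root of the tree has mean state $1-2P$. By (F1) and (F2), every recorded box average tends to this value. For each $P\ne1/2$ the state network is thus a single node with probability tending to one, even when the chaos condition $2P(1-P)\langle k\rangle>1$ \cite{Aldana,Lee} holds.

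The same collapse occurs in setting A. There the limiting box averages at times $t_0$ and $t_0+1$ are polynomials in $P$ that equal $1$ at $P=0$. For all but finitely many $P$ both are nonzero, and Hoeffding's inequality leaves at most two nodes. In both settings the law of large numbers alone accounts for the collapse.

In conclusion, we have derived the five power laws of coarse-grained state networks, with exact exponents and with their universal behavior at the edge of chaos. The results are asymptotic in the number of boxes, and we have not compared them with simulations. A single run longer than $N$, the protocol of Ref.~\cite{Wang}, is covered only in setting C. For finite mean degree that case is reduced to the overlap condition (\ref{ov}), and for the lattice model it remains open.

These findings bear on the proposal of Ref.~\cite{Wang} to study neural dynamics through coarse measurements. Hidden common variables are known to produce power laws without criticality \cite{Schwab}. The mechanism found here needs no fluctuating variable shared between the measured regions, and it can be recognized by the predicted drift of the exponents with $M^{-1}\ln T$.

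\begin{thebibliography}{99}
\bibitem{Kauffman} S. A. Kauffman, J. Theor. Biol. {\bf 22}, 437 (1969).
\bibitem{DP} B. Derrida and Y. Pomeau, Europhys. Lett. {\bf 1}, 45 (1986).
\bibitem{Sesh} C. Seshadhri, Y. Vorobeychik, J. R. Mayo, R. C. Armstrong, and J. R. Ruthruff, Phys. Rev. Lett. {\bf 107}, 108701 (2011).
\bibitem{Aldana} M. Aldana, Physica D {\bf 185}, 45 (2003).
\bibitem{Lee} D.-S. Lee and H. Rieger, arXiv:cond-mat/0605730.
\bibitem{Shreim} A. Shreim, A. Berdahl, V. Sood, P. Grassberger, and M. Paczuski, New J. Phys. {\bf 10}, 013028 (2008).
\bibitem{Wang} W.-X. Wang, G. Yan, J. Ren, and B.-H. Wang, arXiv:cond-mat/0603167.
\bibitem{Karlin} S. Karlin, J. Math. Mech. {\bf 17}, 373 (1967); A. Rouault, Ann. Inst. H. Poincar\'e B {\bf 14}, 169 (1978).
\bibitem{Khm} E. V. Khmaladze, J. Appl. Probab. {\bf 48}, 1095 (2011).
\bibitem{Bertoin} J. Bertoin, Stoch. Proc. Appl. {\bf 118}, 1586 (2008); A. Iksanov and B. Mallein, arXiv:2106.04843.
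\bibitem{Xie} J. Xie and Y. Zhou, arXiv:2609.05290.
\bibitem{Lattice} A. F. Rozenfeld, R. Cohen, D. ben-Avraham, and S. Havlin, Phys. Rev. Lett. {\bf 89}, 218701 (2002).
\bibitem{Breiman} L. Breiman, \emph{Probability} (Addison-Wesley, Reading, 1968), Chap.~10.
\bibitem{RR} Y. Rinott and V. Rotar, J. Multivariate Anal. {\bf 56}, 333 (1996).
\bibitem{DW} B. Derrida and G. Weisbuch, J. Phys. (Paris) {\bf 47}, 1297 (1986); H. J. Hilhorst and M. Nijmeijer, \emph{ibid.} {\bf 48}, 185 (1987).
\bibitem{McD} C. McDiarmid, in \emph{Surveys in Combinatorics} (Cambridge University Press, Cambridge, 1989), p.~148.
\bibitem{Schwab} D. J. Schwab, I. Nemenman, and P. Mehta, Phys. Rev. Lett. {\bf 113}, 068102 (2014).
\end{thebibliography}

\end{document}
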